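\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Sp}{S^{*}\mathbb{R}^{n}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

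\title[Rough wave equations without a parametrix]{$\HT^{1}$ and $\bmo$ regularity for rough wave equations, without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rough wave equations, Hardy spaces for Fourier integral operators, wave packets, maximal functions}
\subjclass[2020]{Primary 35R05. Secondary 35L05, 42B25, 42B37}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Rozendaal and Song that wave equations with $C^{1,1}\cap C^{r}$ coefficients are well posed on the Hardy spaces $\HT^{s,p}_{FIO}(\Rn)$ for Fourier integral operators, for the same range of $p\in[1,\infty]$ and $s$. We pair the solution with wave packets that move by affine maps, and we control all errors by a single maximal inequality. The argument needs no parametrix, no theory of rough pseudodifferential operators and no Hardy spaces with $p<1$.
\end{abstract}

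\maketitle

\section{Introduction}

The purpose of this article is to derive the fixed-time regularity theory of rough wave equations, endpoints $p=1$ and $p=\infty$ included, from a direct a priori estimate.

\subsection{Setting}

Let $n\geq2$, write $D_{j}:=-i\partial_{x_{j}}$ for $1\leq j\leq n$, and let $D_{0}$ be the identity. We study the Cauchy problem
\begin{equation}\label{eq:wave}
(D_{t}^{2}-L)u=F,\qquad u(0)=u_{0},\qquad \partial_{t}u(0)=u_{1},
\end{equation}
where $D_{t}:=-i\partial_{t}$ and
\[
Lf:=\sum_{i,j=0}^{n}D_{i}(a_{ij}D_{j}f).
\]
The following hypothesis is in force throughout, for some $r\geq2$ and $\kappa>0$.
\begin{itemize}
\item[(H)] Every $a_{ij}$ belongs to the Zygmund space $C^{r}_{*}(\Rn)$. For $i,j\geq1$, $a_{ij}$ is real-valued with Lipschitz gradient, and $A(x,\xi):=\sum_{i,j=1}^{n}a_{ij}(x)\xi_{i}\xi_{j}\geq\kappa|\xi|^{2}$ for all $x,\xi\in\Rn$.
\end{itemize}
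The operators of \cite{LRS} are those with $a_{i0}=0$ for $i\geq1$. We allow these extra terms so that the formal adjoint $L^{*}$ again satisfies (H). The regularity in (H) holds for the coefficient class $C^{r}_{-}(\Rn)$ of \cite{LRS}, which is $C^{r}$ for $r\notin\mathbb{N}$ and $C^{r-1,1}$ for $r\in\mathbb{N}$.

\subsection{Previous work}

Set $s(p):=\frac{n-1}{2}|\frac1p-\frac12|$. At a fixed time, waves lose $2s(p)$ derivatives in $L^{p}$. This is due to Peral \cite{Peral} and Miyachi \cite{Miyachi} for the flat Laplacian, and to Seeger, Sogge and Stein \cite{SSS} for smooth coefficients. Smith \cite{Smith98a}, for $p=1$, and Hassell, Portal and Rozendaal \cite{HPR}, for all $p$, constructed spaces $\HT^{s,p}_{FIO}(\Rn)$ on which there is no loss, and from which the $L^{p}$ bounds follow by Sobolev embedding.

Well-posedness of rough wave equations on these spaces was proved by Hassell and Rozendaal \cite{HR} for $1<p<\infty$. Liu, Rozendaal and Song \cite{LRS} added $p=1$, $p=\infty$ and lower-order terms. These proofs follow Smith \cite{Smith98b} in splitting $L$ into a smooth part and a rough part, a strategy which also underlies the recent work \cite{RS}. For the smooth part, they extract a pseudodifferential square root, construct a parametrix from flows on tent spaces, and iterate twice. For the rough part, \cite{LRS} applies analytic interpolation of symbol classes between the bounds of \cite{Roz23,Roz22} and bounds on quasi-Banach spaces $\HT^{p}_{FIO}(\Rn)$, $p\downarrow0$, developed in \cite{LRSsmall}.

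\subsection{Main result}

We abbreviate $X^{s}_{p}:=\HT^{s,p}_{FIO}(\Rn)$, and we drop the subscript when $p$ is fixed. Call $(p,s)\in[1,\infty]\times\R$ \emph{admissible} if
\begin{equation}\label{eq:adm}
2s(p)+1<r\qquad\text{and}\qquad -r+s(p)+1<s<r-s(p).
\end{equation}
The pair $(2,1)$ is always admissible, and $(p,s)$ is admissible if and only if $(p',1-s)$ is. Solutions are sought in
\[
\mathcal{E}^{s}:=C(\R;X^{s})\cap C^{1}(\R;X^{s-1})\cap W^{2,1}_{\loc}(\R;X^{s-2}).
\]
For $p=\infty$, continuity, derivatives and integrals in time are understood in the weak-star sense. The next result contains \cite[Theorem 1.1]{LRS} and its weak-star supplement for $p=\infty$.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. There are unique families $(U_{0}(t))_{t\in\R}$ and $(U_{1}(t))_{t\in\R}$ with the following properties, for every admissible $(p,s)$ and all $u_{0}\in X^{s}$, $u_{1}\in X^{s-1}$ and $F\in L^{1}_{\loc}(\R;X^{s-1})$.
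\begin{enumerate}
\item\label{it:1} For $k\in\{0,1\}$, $U_{k}(t):X^{s-k}\to X^{s}$ is bounded, locally uniformly in $t$.
\item\label{it:2} For $k\in\{0,1,2\}$, both $U_{0}(\cdot)u_{0}$ and $U_{1}(\cdot)u_{1}$ lie in $C^{k}(\R;X^{s-k})$.
\item\label{it:3} The function $u(t):=U_{0}(t)u_{0}+U_{1}(t)u_{1}-\int_{0}^{t}U_{1}(t-\tau)F(\tau)\ud\tau$ is the only element of $\mathcal{E}^{s}$ that satisfies \eqref{eq:wave}, the equation holding for almost all $t$.
\end{enumerate}
Consequently, $U_{k}(t):\HT^{s+s(p)-k,p}(\Rn)\to\HT^{s-s(p),p}(\Rn)$ for $k\in\{0,1\}$ and $t\in\R$.
\end{theorem}

As in \cite{LRS}, the endpoints of the interval for $s$ can be included if the coefficients lie in $\HT^{r,\infty}(\Rn)$; this is proved in Section \ref{subsec:endpoints}. We do not reprove the results of \cite{LRS} on general rough symbols or on $p<1$.

\subsection{Maximal functions and transport}

The proof has two ingredients.

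The first is a maximal inequality, Proposition \ref{prop:max}. It bounds the pairing of $f$ with \emph{any} function that has the size of a wave packet and Fourier support in a sector $R$ times wider than usual, at a cost of $R^{n-1+\veps}$. Multiplying a wave packet by a Littlewood--Paley piece of a coefficient produces such a function. Hence the rough part of $L$ is handled by summing a geometric series, in the same way for $p=1$ as for $p>1$.

The second is Lemma \ref{lem:transport}: a wave packet carried by a suitable affine vector field solves the wave equation up to an error of first order. Because of the maximal inequality, only the size and the Fourier support of this error matter. Green's identity and Gr\"onwall's inequality then give an a priori estimate. We use one flow for all frequencies, the geodesic flow of the unsmoothed metric, so that its boundedness on the relevant spaces is just a change of variables.

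Several underlying ideas are not new. Smoothing the coefficients at frequency $2^{k/2}$ and moving anisotropic packets along the flow are due to Smith \cite{Smith98b}; see also \cite{CD}. Pairing a solution with moving packets is the dual form of conjugation by a wave packet transform, as in \cite{Tataru,Smith06}. The absorption argument in Proposition \ref{prop:max} is that of Peetre \cite{Peetre} and Str\"omberg and Torchinsky \cite{ST}, and related maximal inequalities on the cosphere bundle appear in \cite{FLRS,LRSsmall,LRS}. The splitting of a coefficient into three frequency ranges, the use of Sobolev embeddings for the highest range, and interpolation with $L^{2}$ come from Rozendaal \cite{Roz23,Roz22}.

About $\HT^{s,p}_{FIO}(\Rn)$ we assume only the basic facts listed in Section \ref{subsec:spaces}. No result of \cite{HR,LRS,LRSsmall,Roz23,Roz22} is used, nor is the boundedness of Fourier integral operators.

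\subsection{Organization of this article}

Section \ref{sec:prelim} introduces the function spaces and wave packets. Section \ref{sec:mult} contains the maximal inequality and the bounds for rough coefficients. Theorem \ref{thm:main} is proved in Section \ref{sec:wave}.

\subsection{Notation and terminology}

The \emph{spectrum} of a distribution is the support of its Fourier transform, and $\lb f,g\rb$ extends $\int f\overline{g}$. We write $\lb\eta\rb:=(1+|\eta|^{2})^{1/2}$, $\hat\eta:=\eta/|\eta|$ and $\R_{+}:=[0,\infty)$. The sphere $S^{n-1}$ carries its normalized measure, and $\Sp:=\Rn\times S^{n-1}$. Constants, implicit or denoted by $C$, may depend on the exponents and on the length of the time interval. They depend on $L$ only through $\kappa$ and upper bounds for the norms in (H).

\section{Preliminaries}\label{sec:prelim}

Here we fix the function spaces, and we describe their norms in terms of wave packets.

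\subsection{Classical function spaces}

Let $\psi_{0}\in C^{\infty}_{c}(\Rn)$ be real and radial, equal to $1$ for $|\eta|\leq1$ and to $0$ for $|\eta|\geq2$. Set $\psi_{k}(\eta):=\psi_{0}(2^{-k}\eta)-\psi_{0}(2^{1-k}\eta)$ for $k\geq1$, and
\[
P_{k}:=\psi_{k}(D),\qquad S_{k}:=P_{0}+\dots+P_{k},
\]
with $P_{k}=S_{k}=0$ for $k<0$. The norm of $C^{r}_{*}$ is $\sup_{k}2^{kr}\|P_{k}a\|_{\infty}$. Let $\HT^{p}$ be $L^{p}$ for $1<p<\infty$, the local Hardy space for $p=1$, and $\bmo$ for $p=\infty$. Put $\HT^{s,p}:=\lb D\rb^{-s}\HT^{p}$. For $p<\infty$, multipliers in the symbol class $S^{0}$ are bounded on $\HT^{s,p}$, and (see \cite{Triebel})
\begin{equation}\label{eq:LP}
\|f\|_{\HT^{s,p}}\eqsim\Big\|\Big(\sum_{k}|2^{ks}P_{k}f|^{2}\Big)^{1/2}\Big\|_{p}.
\end{equation}

\subsection{Hardy spaces for Fourier integral operators}\label{subsec:spaces}

Let $\Psi,\ph\in C^{\infty}_{c}(\Rn)$ be non-negative and radial. Suppose that $\Psi$ is supported in $\{\frac12\leq|\eta|\leq2\}$ with $\int_{0}^{\infty}\Psi(\tau\eta)^{2}\frac{\ud\tau}{\tau}=1$ for $\eta\neq0$, and that $\ph$ is supported in the unit ball and equals $1$ near $0$. For $\w\in S^{n-1}$ set
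\[
\ph_{\w}(\eta):=\int_{0}^{4}\Psi(\tau\eta)\,c_{\tau}\,\ph\Big(\frac{\hat\eta-\w}{\sqrt\tau}\Big)\frac{\ud\tau}{\tau},\qquad c_{\tau}^{-2}:=\int_{S^{n-1}}\ph\Big(\frac{\w-\nu}{\sqrt\tau}\Big)^{2}\ud\nu.
\]
By \cite[Remark 3.3]{Roz21}, $\ph_{\w}(\eta)=0$ unless $|\eta|\geq\frac18$ and $|\hat\eta-\w|\leq2|\eta|^{-1/2}$, and
\begin{equation}\label{eq:phi}
|(\w\cdot\partial_{\eta})^{j}\partial_{\eta}^{\gamma}\ph_{\w}(\eta)|\lesssim_{j,\gamma}|\eta|^{\frac{n-1}{4}-j-\frac{|\gamma|}{2}}.
\end{equation}
Integration in $\w$ gives $\int\ph_{\w}(\eta)\ud\w=\int_{0}^{4}\Psi(\tau\eta)d_{\tau}\frac{\ud\tau}{\tau}$ for numbers $d_{\tau}\eqsim\tau^{(n-1)/4}$. Hence there is a positive elliptic symbol $\mu\in S^{(n-1)/4}$ with $\mu(\eta)\int\ph_{\w}(\eta)\ud\w=1$ for $|\eta|\geq\frac12$.

\begin{definition}
Fix $q\in C^{\infty}_{c}(\Rn)$ with $q(\eta)=1$ for $|\eta|\leq2$. For $1\leq p<\infty$ and $s\in\R$, $X^{s}_{p}=\HT^{s,p}_{FIO}(\Rn)$ is the space of $f\in\Sw'$ for which
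\[
\|f\|_{X^{s}_{p}}:=\|q(D)\lb D\rb^{s}f\|_{p}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{\HT^{s,p}}^{p}\ud\w\Big)^{1/p}
\]
is finite. The space $X^{s}_{\infty}$ is the dual of $X^{-s}_{1}$.
\end{definition}

By \cite{Roz21,FLRS}, these are the Banach spaces of \cite{HPR}. We use the following facts from \cite[Propositions 6.6--6.8 and Theorem 7.4]{HPR}. For $p<\infty$, $\Sw$ embeds densely in $X^{s}_{p}$ and $(X^{s}_{p})^{*}=X^{-s}_{p'}$. One has $X^{s}_{2}=\HT^{s,2}$, and $[X^{s}_{p_{0}},X^{s}_{p_{1}}]_{\theta}=X^{s}_{p}$ if $\frac1p=\frac{1-\theta}{p_{0}}+\frac{\theta}{p_{1}}$. Finally, for $1\leq p\leq\infty$,
\begin{equation}\label{eq:Sobolev}
\HT^{s+s(p),p}\subseteq X^{s}_{p}\subseteq\HT^{s-s(p),p}.
\end{equation}

It is clear from the definition that $D_{j}:X^{s}\to X^{s-1}$ for $0\leq j\leq n$. Also, let $\zeta$ be a Schwartz function with compact spectrum and $\zeta(0)=1$. If $f\in X^{s}_{p}$, then the Schwartz functions $\zeta(\delta\,\cdot)S_{k}f$ tend to $f$ in $X^{s}_{p}$ (weak-star if $p=\infty$) as first $\delta\to0$ and then $k\to\infty$. Indeed, on functions with spectrum in a fixed ball the norm is equivalent to that of $L^{p}$. Since these approximants do not depend on $(p,s)$, the continuous extensions of an operator from $\Sw$ to two of our spaces agree on the intersection. We use this without comment.

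\subsection{Wave packets}

For $k\geq0$ and $\w\in S^{n-1}$, put
\[
w_{k,\w}(y):=1+2^{k}|\w\cdot y|+2^{k/2}|y|.
\]
Then
\begin{equation}\label{eq:weights}
w_{k,\w}(y+y')\leq w_{k,\w}(y)w_{k,\w}(y'),\qquad w_{k,\w}\leq(1+2^{k/2}|\w-\nu|)w_{k,\nu}.
\end{equation}

\begin{definition}
A \emph{wave packet at} $(k,x,\w)$ is a function $g$ with $\widehat g(\eta)=e^{-ix\cdot\eta}\theta(\eta)$, where the \emph{symbol} $\theta$ is smooth and satisfies
\begin{gather*}
\supp\theta\subseteq\{\eta\mid\lb\eta\rb\eqsim2^{k},\ \dist(\eta,\R_{+}\w)\lesssim2^{k/2}\},\\
|(\w\cdot\partial_{\eta})^{j}\partial^{\gamma}_{\eta}\theta|\lesssim_{j,\gamma}2^{-k(j+|\gamma|/2)}\quad\text{for all }j,\gamma.
\end{gather*}
Wave packets always come in families for which these constants are uniform.
\end{definition}

In orthonormal coordinates whose first axis is $\w$, the function $\theta(2^{k}\eta_{1},2^{k/2}\eta')$ ranges over a bounded subset of $C^{\infty}_{c}$. Hence, in such coordinates and for all $\gamma=(\gamma_{1},\gamma')$ and $M$,
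\begin{equation}\label{eq:decay}
|\partial^{\gamma}g(y)|\lesssim_{\gamma,M}2^{k(\gamma_{1}+|\gamma'|/2)}\,2^{k\frac{n+1}{2}}w_{k,\w}(y-x)^{-M}.
\end{equation}
Wave packets are stable under affine maps. If $J$ is a real matrix with $|J|+|J^{-1}|\lesssim1$, then
\begin{equation}\label{eq:affine}
y\mapsto g(x+J(y-x'))\ \text{ is a wave packet at }\big(k,x',J^{T}\w/|J^{T}\w|\big),
\end{equation}
as one reads off from its symbol $|\det J|^{-1}\theta((J^{T})^{-1}\eta)$.

Let $\wt\psi\in C^{\infty}_{c}(\Rn)$ be real, supported in $\{\frac14\leq|\eta|\leq4\}$ and equal to $1$ on $\{\frac12\leq|\eta|\leq2\}$. Set $\chi_{0,\w}:=\psi_{0}(\cdot/2)$ and, for $k\geq1$,
\[
\chi_{k,\w}(\eta):=2^{-k\frac{n-1}{2}}\wt\psi(2^{-k}\eta)\mu(\eta)\ph_{\w}(\eta).
\]
By \eqref{eq:phi}, $\chi_{k,\w}$ and $\psi_{k}\chi_{k,\w}$ are symbols of wave packets. The functions
\[
W_{k}f(x,\w):=\chi_{k,\w}(D)P_{k}f(x)
\]
satisfy, by the choice of $\mu$,
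\begin{equation}\label{eq:repro}
P_{k}f=2^{k\frac{n-1}{2}}\int_{S^{n-1}}W_{k}f(\cdot,\nu)\ud\nu\qquad(k\geq0).
\end{equation}
For $p<\infty$ and a sequence $(G_{k})_{k\geq0}$ of functions on $\Sp$, write
\[
\|(G_{k})\|_{[s]}:=\Big\|\Big(\sum_{k}|2^{k(s+\frac{n-1}{4})}G_{k}|^{2}\Big)^{1/2}\Big\|_{L^{p}(\Sp)}.
\]

\begin{lemma}\label{lem:square}
For $1\leq p<\infty$, $s\in\R$ and $f\in\Sw'$, one has $\|f\|_{X^{s}}\eqsim\|(W_{k}f)\|_{[s]}$.
\end{lemma}

\begin{proof}
Since $\mu$ is elliptic, $\|\ph_{\w}(D)f\|_{\HT^{s,p}}\eqsim\|\mu(D)\ph_{\w}(D)f\|_{\HT^{s-(n-1)/4,p}}$. Apply \eqref{eq:LP} to the right-hand side and integrate its $p$-th power in $\w$. The terms with $k\geq1$ are exactly those in $\|(W_{k}f)\|_{[s]}$. As for low frequencies, $\|W_{0}f\|_{p}=\|P_{0}f\|_{p}\lesssim\|q(D)\lb D\rb^{s}f\|_{p}$. Conversely, $\|q(D)\lb D\rb^{s}f\|_{p}$ and $\|P_{0}\mu(D)\ph_{\w}(D)f\|_{p}$ are controlled by finitely many of the $\|P_{k}f\|_{p}$, hence by $\|(W_{k}f)\|_{[s]}$, due to \eqref{eq:repro}.
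\end{proof}

\section{Rough multiplication operators}\label{sec:mult}

We now prove the maximal inequality and apply it to the coefficients of $L$. In this section $1\leq p<\infty$.

\subsection{A maximal inequality}

Fix $N:=2n$.

\begin{definition}
For $k\geq0$, $R\geq1$ and $(x,\w)\in\Sp$, let $\Ta^{R}_{k}(x,\w)$ be the set of $g\in\Sw$ such that
\[
|g(y)|\leq2^{k\frac{n+1}{2}}w_{k,\w}(y-x)^{-N}\quad\text{and}\quad\supp\widehat g\subseteq\{\eta\mid\dist(\eta,\R_{+}\w)\leq R2^{k/2}\}.
\]
\end{definition}

Wave packets at $(k,x,\w)$ lie in $C\Ta^{C}_{k}(x,\w)$. Also, $\Ta^{R}_{k}(x,\w)\subseteq C\Ta^{CR}_{l}(x,\w)$ if $|k-l|\lesssim1$.

For a function $G$ on $\Sp$, set
\[
\Ma G(x,\w):=\sup_{Z,\Omega}\fint_{Z}\fint_{\Omega}|G(y,\nu)|\,\ud\nu\,\ud y.
\]
Here $Z$ runs over the cylinders with centre $x$ and axis $\w$, and $\Omega$ over the spherical caps with centre $\w$. This operator is dominated by a composition of three Hardy--Littlewood maximal operators: first on $S^{n-1}$, and then, for fixed $\w$, on $\w^{\perp}$ and on $\R\w$. By the Fefferman--Stein inequality (\cite{FS}, and \cite{GLY} for the sphere), each of these is bounded on $L^{p_{1}}(\ell^{p_{2}})$ for $1<p_{1},p_{2}<\infty$. By Fubini's theorem, $\Ma$ is bounded on $L^{p_{1}}(\Sp;\ell^{p_{2}})$.

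\begin{proposition}\label{prop:max}
Let $\frac12<\alpha<1$ and $\beta:=(n-1+N(1-\alpha))/\alpha$. For $s\in\R$ and $f\in X^{s}$, set $f^{*}_{k}:=\Ma(|W_{k}f|^{\alpha})^{1/\alpha}$. Then $\|(f^{*}_{k})\|_{[s]}\lesssim\|f\|_{X^{s}}$, and
\begin{equation}\label{eq:max}
|\lb P_{k}f,g\rb|\lesssim R^{\beta}f^{*}_{k}(x,\w)
\end{equation}
for all $k\geq0$, $R\geq1$, $(x,\w)\in\Sp$ and $g\in\Ta^{R}_{k}(x,\w)$.
\end{proposition}

Note that $\beta\to n-1$ as $\alpha\to1$.

\begin{proof}
The norm bound follows from Lemma \ref{lem:square} and the boundedness of $\Ma$ on $L^{p/\alpha}(\Sp;\ell^{2/\alpha})$. To prove \eqref{eq:max}, fix $k,x,\w$ and write $w(y):=w_{k,\w}(y-x)$,
\[
\Gamma(R):=\sup_{g\in\Ta^{R}_{k}(x,\w)}|\lb P_{k}f,g\rb|,\qquad \Omega:=\{\nu\in S^{n-1}\mid|\nu-\w|<8R2^{-k/2}\}.
\]
The function $\Gamma$ is bounded, because $P_{k}f\in L^{\infty}$. If $\nu\notin\Omega$, then the spectra of $W_{k}f(\cdot,\nu)$ and of $g\in\Ta^{R}_{k}(x,\w)$ are disjoint. So \eqref{eq:repro} gives
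\begin{equation}\label{eq:step1}
\Gamma(R)\leq2^{kn}\int_{\Omega}\int_{\Rn}w(y)^{-N}|W_{k}f(y,\nu)|\,\ud y\,\ud\nu.
\end{equation}
On the other hand, $W_{k}f(y,\nu)=\lb P_{k}f,g\rb$ for the wave packet $g$ at $(k,y,\nu)$ with symbol $\chi_{k,\nu}$. If $\nu\in\Omega$, then \eqref{eq:weights} and \eqref{eq:decay} show that $g\in C(Rw(y))^{N}\Ta^{CR}_{k}(x,\w)$. Thus
\[
|W_{k}f(y,\nu)|\lesssim(Rw(y))^{N}\Gamma(CR).
\]
Apply this to the factor $|W_{k}f|^{1-\alpha}$ in \eqref{eq:step1}, and use that $|\Omega|\lesssim(R2^{-k/2})^{n-1}$:
\begin{align*}
\Gamma(R)&\lesssim\big(R^{N}\Gamma(CR)\big)^{1-\alpha}R^{n-1}\int_{\Rn}2^{k\frac{n+1}{2}}w(y)^{-N\alpha}\fint_{\Omega}|W_{k}f(y,\nu)|^{\alpha}\ud\nu\,\ud y\\
&\lesssim\big(R^{N}\Gamma(CR)\big)^{1-\alpha}R^{n-1}f^{*}_{k}(x,\w)^{\alpha}.
\end{align*}
The last step holds because $N\alpha>n$ and $\{w\leq2^{j}\}$ lies in a cylinder with centre $x$, axis $\w$ and volume $\eqsim2^{jn}2^{-k(n+1)/2}$. Now $(N+\beta)(1-\alpha)+n-1=\beta$. Hence the finite number $\Lambda:=\sup_{R\geq1}R^{-\beta}\Gamma(R)$ satisfies $\Lambda\lesssim\Lambda^{1-\alpha}f^{*}_{k}(x,\w)^{\alpha}$, which proves \eqref{eq:max}.
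\end{proof}

\subsection{Main result for multiplication operators}

We begin with band-limited coefficients.

\begin{lemma}\label{lem:band}
Let $s,\lambda\in\R$, $\veps>0$ and $R\geq1$. For $k\geq0$, let $b_{k}$ have spectrum in $\{|\xi|\leq\min(R2^{k/2},2^{k-3})\}$, with $\|b_{k}\|_{\infty}\leq2^{-k\lambda}$. Then $Tf:=\sum_{k}b_{k}P_{k}f$ satisfies
\[
\|Tf\|_{X^{s}}\lesssim R^{4s(p)+\veps}\|f\|_{X^{s-\lambda}}.
\]
\end{lemma}

\begin{proof}
One has $P_{l}(b_{k}P_{k}f)=0$ for $|k-l|>2$. So $\|T\|\lesssim1$ for $p=2$, by almost orthogonality. For general $p$, let $g$ be the wave packet at $(l,x,\w)$ with symbol $\psi_{l}\chi_{l,\w}$. If $|k-l|\leq2$, then $\overline{b_{k}}g\in C2^{-k\lambda}\Ta^{CR}_{k}(x,\w)$, and therefore
\[
|W_{l}Tf(x,\w)|\leq\sum_{|k-l|\leq2}|\lb P_{k}f,\overline{b_{k}}g\rb|\lesssim R^{\beta}\sum_{|k-l|\leq2}2^{-k\lambda}f^{*}_{k}(x,\w).
\]
Thus $\|T\|\lesssim R^{\beta}$ for every finite $p$, with $\beta$ as close to $n-1=4s(1)=4s(\infty)$ as we wish. Interpolate between the exponents $2$ and $1$ if $p<2$, and between $2$ and a large finite exponent if $p>2$.
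\end{proof}

For $a\in C^{r}_{*}$ and $f\in\Sw$, set
\[
a^{(k)}:=S_{\lfloor k/2\rfloor-4}\,a,\qquad a^{\sharp}f:=\sum_{k}a^{(k)}P_{k}f,\qquad a^{\flat}f:=af-a^{\sharp}f.
\]

\begin{proposition}\label{prop:mult}
Let $(p,s)$ be admissible and $a\in C^{r}_{*}$. Then $a^{\flat}:X^{s-1}\to X^{s}$, and multiplication by $a$ is bounded on $X^{s}$ and on $X^{s-1}$. All three norms are $\lesssim\|a\|_{C^{r}_{*}}$.
\end{proposition}

\begin{proof}
Let $\|a\|_{C^{r}_{*}}=1$. By Lemma \ref{lem:band}, $a^{\sharp}$ is bounded on every $X^{\sigma}$, so it suffices to treat $a^{\flat}$. Write $a^{\flat}=\sum_{m\geq-3}T_{m}+\Pi$, where
\[
T_{m}f:=\sum_{k:\,\lfloor k/2\rfloor+m\leq k-4}(P_{\lfloor k/2\rfloor+m}a)P_{k}f,\qquad \Pi f:=\sum_{j\geq k-3}(P_{j}a)P_{k}f.
\]
The terms of $T_{m}$ have $k\geq2m$. Since $r\geq2$, their coefficients satisfy
\[
\|P_{\lfloor k/2\rfloor+m}a\|_{\infty}\lesssim2^{-r(k/2+m)}\leq2^{-k}2^{-2m(r-1)}.
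\]
Lemma \ref{lem:band}, with $\lambda=1$ and $R=2^{m+4}$, bounds the norm of $T_{m}:X^{s-1}\to X^{s}$ by $C2^{m(4s(p)+\veps-2(r-1))}$. This is summable for small $\veps$, as $2s(p)+1<r$.

Next, put $\sigma_{0}:=s-1-s(p)$ and $\sigma_{1}:=s+s(p)$. By \eqref{eq:Sobolev}, it remains to show that
\begin{equation}\label{eq:Pi}
\Pi:\HT^{\sigma_{0},p}\to\HT^{\sigma_{1},p}.
\end{equation}
For $j\geq k-3$ one has $P_{l}((P_{j}a)P_{k}f)=0$ unless $l\leq j+5$. So, by \eqref{eq:LP},
\[
\|\Pi f\|_{\HT^{\sigma_{1},p}}\lesssim\sum_{l}2^{l\sigma_{1}}\|P_{l}\Pi f\|_{p}\lesssim\sum_{j\geq0}2^{-jr}\sum_{0\leq k,l\leq j+5}2^{l\sigma_{1}-k\sigma_{0}}\|f\|_{\HT^{\sigma_{0},p}}.
\]
The series converges if $\sigma_{1}$, $-\sigma_{0}$ and $\sigma_{1}-\sigma_{0}$ are all less than $r$. These are precisely the three inequalities in \eqref{eq:adm}.
\end{proof}

Applying this to each coefficient, we find for admissible $(p,s)$ that
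\begin{equation}\label{eq:Lmap}
L:X^{s}\to X^{s-2}\qquad\text{and}\qquad L:X^{s+1}\to X^{s-1}.
\end{equation}
Moreover, with $L_{l}:=\sum_{i,j}D_{i}a^{(l)}_{ij}D_{j}$ and $L^{\flat}:=\sum_{i,j}D_{i}a^{\flat}_{ij}D_{j}$,
\begin{equation}\label{eq:split}
L=\sum_{l\geq0}L_{l}P_{l}+L^{\flat},\qquad L^{\flat}:X^{s}\to X^{s-1}.
\end{equation}
For admissible $(\infty,s)$, the operator $L:X^{s}_{\infty}\to X^{s-2}_{\infty}$ is defined as the adjoint of $L^{*}:X^{2-s}_{1}\to X^{-s}_{1}$.

\section{Wave equations with rough coefficients}\label{sec:wave}

This section contains the a priori estimate, followed by the proof of Theorem \ref{thm:main}.

\subsection{Transport of wave packets}

Let $H:=\sqrt{A}$. The Hamilton flow $\dot x=\nabla_{\xi}H$, $\dot\xi=-\nabla_{x}H$ is homogeneous in $\xi$, so it induces a flow $\Phi_{t}$ on $\Sp$. By (H), the latter is generated by a bounded Lipschitz vector field. Hence $\Phi_{t}$ is bi-Lipschitz for the Euclidean distance, locally uniformly in $t$, and
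\begin{equation}\label{eq:flow}
\|(G_{k}\circ\Phi_{t})\|_{[s]}\lesssim\|(G_{k})\|_{[s]}.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $t_{0}>0$ and $z=(x,\w)\in\Sp$, and let $g$ be a wave packet at $(k,z)$. There are wave packets $g_{t}$ at $(k,\Phi_{t}z)$, for $|t|\leq t_{0}$, such that $g_{0}=g$, the map $t\mapsto g_{t}$ is $C^{1}$ into $\Sw$ with Lipschitz derivative, and:
\begin{enumerate}
\item\label{it:t1} $\partial_{t}g_{t}\in C2^{k}\Ta^{C}_{k}(\Phi_{t}z)$;
\item\label{it:t2} $\partial_{t}g_{t}|_{t=0}+H(z)\,\w\cdot\nabla g\in C2^{k/2}\Ta^{C}_{k}(z)$;
\item\label{it:t3} $(\partial_{t}^{2}+L_{l}^{*})g_{t}\in C2^{k}\Ta^{C}_{k}(\Phi_{t}z)$ for almost all $t$, if $|l-k|\lesssim1$.
\end{enumerate}
The spectra of $\partial_{t}g_{t}$ and $\partial_{t}^{2}g_{t}$ are contained in that of $g_{t}$.
\end{lemma}

\begin{proof}
Let $(x(t),\xi(t))$ be the Hamilton trajectory from $(x,\w)$, and $\w(t):=\xi(t)/|\xi(t)|$. Evaluate
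\[
v(t):=\nabla_{\xi}H\qquad\text{and}\qquad B(t):=(\partial_{\xi_{i}}\partial_{x_{j}}H)_{i,j=1}^{n}
\]
along it. Both are homogeneous of degree zero in $\xi$, and bounded and Lipschitz in $t$. By Euler's identity,
\begin{equation}\label{eq:Euler}
v(t)\cdot\w(t)=H(\Phi_{t}z),\qquad B(t)^{T}\w(t)=\nabla_{x}H(\Phi_{t}z).
\end{equation}
In particular $\dot\xi=-B^{T}\xi$. So the solution of $\dot J=-JB$, $J(0)=I$, satisfies $J(t)^{T}\w=\xi(t)$. By \eqref{eq:affine},
\[
g_{t}(y):=g\big(x+J(t)(y-x(t))\big)
\]
is a wave packet at $(k,\Phi_{t}z)$. It has the stated regularity in $t$, and
\[
\partial_{t}g_{t}=-V\cdot\nabla g_{t},\qquad V(t,y):=v(t)+B(t)(y-x(t)).
\]
Since $V$ is affine in $y$, time derivatives do not enlarge the spectrum. The operator $L_{l}^{*}$ enlarges it by at most $2^{l/2}$. Only the size conditions remain to be checked.

Write $d:=|y-x(t)|$ and $w:=w_{k,\w(t)}(y-x(t))$, so that $d\leq2^{-k/2}w$ and $1+d\leq w$. Then \eqref{it:t1} follows from \eqref{eq:decay}. So does \eqref{it:t2}, because by \eqref{eq:Euler} the vector $V(0,y)-H(z)\w$ is the sum of a bounded vector orthogonal to $\w$ and a vector of length $O(d)$.

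For \eqref{it:t3}, note that $\|a_{ij}-a^{(l)}_{ij}\|_{\infty}\lesssim2^{-k}$, that $a^{(l)}_{ij}$ and $\nabla a^{(l)}_{ij}$ are uniformly bounded, and that $|\partial_{t}V|+|BV|\lesssim w$. Hence, wherever $v$ and $B$ are differentiable,
\[
(\partial_{t}^{2}+L^{*}_{l})g_{t}=\sum_{i,j=1}^{n}e_{ij}\,\partial_{i}\partial_{j}g_{t}+O\big(2^{-k}|\nabla^{2}g_{t}|+w|\nabla g_{t}|+|g_{t}|\big),
\]
where $(e_{ij})$ is the symmetric matrix of the quadratic form
\[
\eta\mapsto(V(t,y)\cdot\eta)^{2}-H(y,\eta)^{2}.
\]
By \eqref{eq:decay}, the $O$-term has the required size. By \eqref{eq:Euler}, $V(t,y)\cdot\w(t)$ is the first-order Taylor polynomial at $x(t)$ of the $C^{1,1}$ function $H(\cdot,\w(t))$. Thus
\[
V\cdot\w(t)-H(y,\w(t))=O(d^{2}),\qquad V-\nabla_{\xi}H(y,\w(t))=O(d).
\]
Use orthonormal coordinates with first axis $\w(t)$. Then $e_{11}$ is the value of the quadratic form at $\w(t)$, and $(2e_{1j})_{j}$ is its gradient there. So
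\[
|e_{11}|\lesssim d^{2}w\leq2^{-k}w^{3},\qquad|e_{1j}|\lesssim dw\leq2^{-k/2}w^{2},\qquad|e_{ij}|\lesssim w^{2}.
\]
For $i,j\geq2$, the derivatives $\partial_{1}^{2}$, $\partial_{1}\partial_{j}$ and $\partial_{i}\partial_{j}$ cost $2^{2k}$, $2^{3k/2}$ and $2^{k}$ in \eqref{eq:decay}. Taking $M=N+3$ there gives \eqref{it:t3}.
\end{proof}

\subsection{The a priori estimate}

For $u\in\mathcal{E}^{s}$, set
\[
\mathcal{N}(t):=\|u(t)\|_{X^{s}}+\|\partial_{t}u(t)\|_{X^{s-1}}.
\]

\begin{proposition}\label{prop:apriori}
Let $(p,s)$ be admissible with $p<\infty$, and let $t_{0}>0$. If $u\in\mathcal{E}^{s}$ and $F:=(D_{t}^{2}-L)u\in L^{1}_{\loc}(\R;X^{s-1})$, then
\[
\sup_{|t|\leq t_{0}}\mathcal{N}(t)\lesssim\mathcal{N}(0)+\int_{-t_{0}}^{t_{0}}\|F(\tau)\|_{X^{s-1}}\ud\tau.
\]
\end{proposition}

\begin{proof}
By time reversal we may fix $t\in[0,t_{0}]$. Let $g$ be a wave packet at $(k,z)$, where $z=(x,\w)$. With $g_{\tau}$ from Lemma \ref{lem:transport}, set $g^{\pm}(\tau):=g_{\pm(\tau-t)}$ and
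\[
E_{\pm}(\tau):=\lb\partial_{\tau}u(\tau),g^{\pm}(\tau)\rb-\lb u(\tau),\partial_{\tau}g^{\pm}(\tau)\rb\qquad(0\leq\tau\leq t).
\]
There is a constant $K$ such that the spectra of $P_{l}f$ and $L_{l}P_{l}f$ miss that of $g^{\pm}(\tau)$ whenever $|l-k|>K$. The functions $E_{\pm}$ are absolutely continuous. Since $\partial_{\tau}^{2}u=-F-Lu$, \eqref{eq:split} yields
\[
E_{\pm}'=-\lb F+L^{\flat}u,g^{\pm}\rb-\sum_{|l-k|\leq K}\lb P_{l}u,(\partial_{\tau}^{2}+L_{l}^{*})g^{\pm}\rb
\]
almost everywhere. Write $f^{\dagger}_{k}:=\sum_{|l-k|\leq K}f^{*}_{l}$, using any fixed $\alpha$ in Proposition \ref{prop:max}. This function is lower semicontinuous in $(f,z)$, so the integrand below is measurable. By \eqref{eq:max} and Lemma \ref{lem:transport}, $|E_{\pm}(t)|\lesssim G_{k}(z)$, where
\begin{align*}
G_{k}:={}&\sum_{\pm}\big[(\partial_{t}u(0))^{\dagger}_{k}+2^{k}u(0)^{\dagger}_{k}\big]\circ\Phi_{\mp t}\\
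&+\sum_{\pm}\int_{0}^{t}\big[(F(\tau)+L^{\flat}u(\tau))^{\dagger}_{k}+2^{k}u(\tau)^{\dagger}_{k}\big]\circ\Phi_{\pm(\tau-t)}\,\ud\tau.
\end{align*}
Minkowski's inequality, \eqref{eq:flow}, Proposition \ref{prop:max} and \eqref{eq:split} give
\begin{equation}\label{eq:G}
\|(G_{k})\|_{[s-1]}\lesssim\mathcal{N}(0)+\int_{0}^{t}\big(\|F(\tau)\|_{X^{s-1}}+\mathcal{N}(\tau)\big)\ud\tau.
\end{equation}

We now make two choices of $g$. First let $g$ have symbol $\psi_{k}\chi_{k,\w}$. Then
\[
E_{+}(t)+E_{-}(t)=2\lb\partial_{t}u(t),g\rb=2W_{k}(\partial_{t}u(t))(z).
\]
Next, for $k\geq3$, let $g$ have symbol $2^{k}(i\w\cdot\eta)^{-1}\psi_{k}\chi_{k,\w}$. This is a wave packet, since $\w\cdot\eta\geq|\eta|/2$ on the support of the symbol. By Lemma \ref{lem:transport} \eqref{it:t2},
\[
E_{+}(t)-E_{-}(t)=-2\lb u(t),\partial_{\tau}g_{\tau}|_{\tau=0}\rb=2^{k+1}H(z)W_{k}(u(t))(z)+O\big(2^{k/2}u(t)^{\dagger}_{k}(z)\big).
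\]
As $H(z)\geq\sqrt\kappa$, we conclude that
\[
|W_{k}(\partial_{t}u(t))|+2^{k}|W_{k}(u(t))|\lesssim G_{k}+2^{k/2}u(t)^{\dagger}_{k}.
\]
This also holds for $k\leq2$, because $|W_{k}f|\lesssim f^{*}_{k}$ by \eqref{eq:max}. Taking norms,
\[
\mathcal{N}(t)\lesssim\|(G_{k})\|_{[s-1]}+\|u(t)\|_{X^{s-1/2}}.
\]
By Lemma \ref{lem:square} and the Cauchy--Schwarz inequality, for every $\delta>0$,
\[
\|u(t)\|_{X^{s-1/2}}\lesssim\delta\|u(t)\|_{X^{s}}+\delta^{-1}\|u(t)\|_{X^{s-1}}\lesssim\delta\mathcal{N}(t)+\delta^{-1}\Big(\mathcal{N}(0)+\int_{0}^{t}\mathcal{N}(\tau)\ud\tau\Big).
\]
Choose $\delta$ small enough to absorb $\delta\mathcal{N}(t)$, and apply \eqref{eq:G} and Gr\"onwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The final assertion follows from \eqref{it:1} and \eqref{eq:Sobolev}, and uniqueness of the families follows from uniqueness in \eqref{it:3}. For $p<\infty$, the latter is immediate from Proposition \ref{prop:apriori}.

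\subsubsection{Existence for $p<\infty$}

First let $u_{0},u_{1}\in C^{\infty}_{c}(\Rn)$ and $F=0$. Convolve the coefficients with a non-negative mollifier at scale $\veps$. The resulting operators $L^{\veps}$ satisfy (H) uniformly. By the classical theory for smooth coefficients \cite[Section 23.2]{Hormander}, \eqref{eq:wave} with $L^{\veps}$ in place of $L$ has a smooth solution $u^{\veps}$ whose support is compact on bounded time intervals.

Let $(p,s)$ be admissible. Apply Proposition \ref{prop:apriori} to $u^{\veps}$, and also to $\partial_{t}u^{\veps}$, whose data $(u_{1},-L^{\veps}u_{0})$ are bounded in $X^{s}\times X^{s-1}$ by \eqref{eq:Lmap}. It follows that, on compact intervals, $(u^{\veps},\partial_{t}u^{\veps})$ is bounded and Lipschitz with values in $X^{s}\times X^{s-1}$, uniformly in $\veps$.

By the case $(p,s)=(2,1)$ and the Arzel\`a--Ascoli theorem, along a sequence $\veps\to0$ these pairs converge weakly in $\HT^{1,2}\times L^{2}$, for every $t$, to some $(u,v)$. The coefficients converge uniformly, so
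\[
u(t)=u_{0}+\int_{0}^{t}v(\tau)\ud\tau,\qquad v(t)=u_{1}-\int_{0}^{t}Lu(\tau)\ud\tau.
\]
By Lemma \ref{lem:square} and Fatou's lemma, $(u,v)$ is locally Lipschitz with values in $X^{s}\times X^{s-1}$, for every admissible $(p,s)$ with $p<\infty$. In view of \eqref{eq:Lmap}, $u\in C^{k}(\R;X^{s-k})$ for $k\in\{0,1,2\}$, and $u$ solves \eqref{eq:wave}.

By uniqueness, $u(t)=U_{0}(t)u_{0}+U_{1}(t)u_{1}$ for linear maps $U_{0}(t),U_{1}(t)$ that do not depend on $(p,s)$. Proposition \ref{prop:apriori}, the identity $\partial_{t}^{2}u=-Lu$ and density extend these maps to $X^{s}$ and $X^{s-1}$, with properties \eqref{it:1}, \eqref{it:2} and, for $F=0$, \eqref{it:3}.

For general $F$, put
\[
f(t):=\int_{0}^{t}U_{1}(t-\tau)F(\tau)\ud\tau,\qquad f_{1}(t):=\int_{0}^{t}(\partial_{t}U_{1})(t-\tau)F(\tau)\ud\tau.
\]
Dominated convergence gives $f\in C(\R;X^{s})$ and $f_{1}\in C(\R;X^{s-1})$. Fubini's theorem gives $f(t)=\int_{0}^{t}f_{1}$ and $f_{1}(t)=\int_{0}^{t}(F-Lf)$. So $-f\in\mathcal{E}^{s}$ solves \eqref{eq:wave} with zero data, and \eqref{it:3} follows.

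\subsubsection{Existence for $p=\infty$}

Let $(\infty,s)$ be admissible, so that $(1,1-s)$ is as well. Let $\wt U_{0},\wt U_{1}$ be the families just constructed, for the operator $L^{*}$. Then
\begin{equation}\label{eq:commute}
\begin{aligned}
\wt U_{1}(t)g&=\int_{0}^{t}\wt U_{0}(\tau)g\,\ud\tau&&(g\in X^{1-s}_{1}),\\
\wt U_{0}(t)g&=g-\int_{0}^{t}\wt U_{1}(\tau)L^{*}g\,\ud\tau&&(g\in X^{2-s}_{1}),
\end{aligned}
\end{equation}
because in each line the two sides solve the same Cauchy problem. For $u_{0}\in X^{s}_{\infty}$ and $u_{1}\in X^{s-1}_{\infty}$, define $u(t)=U_{0}(t)u_{0}+U_{1}(t)u_{1}$ by
\begin{equation}\label{eq:dual}
\lb u(t),g\rb:=\lb u_{0},\partial_{t}\wt U_{1}(t)g\rb+\lb u_{1},\wt U_{1}(t)g\rb\qquad(g\in X^{-s}_{1}).
\end{equation}
Then \eqref{it:1} holds, $u(0)=u_{0}$, and \eqref{eq:dual} is continuous in $t$. By \eqref{eq:commute}, it is $C^{1}$ for $g\in X^{1-s}_{1}$, with derivative
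\[
\lb u_{0},\partial_{t}\wt U_{0}(t)g\rb+\lb u_{1},\wt U_{0}(t)g\rb,
\]
and it is $C^{2}$ for $g\in X^{2-s}_{1}$, with second derivative $-\lb u(t),L^{*}g\rb$. This proves \eqref{it:2} and shows that $u$ solves \eqref{eq:wave} for $F=0$. The Duhamel term is treated as before, after pairing with $g$.

These weak-star continuous operators agree with the earlier ones on $\Sw$. Indeed, let $u_{0},u_{1},g\in\Sw$, let $u$ be the solution constructed for $p=2$, and set $h:=\wt U_{1}(\cdot)g$. Then $h\in C^{1}(\R;\HT^{1,2})\cap C^{2}(\R;L^{2})$ by \eqref{eq:commute}. The function $\tau\mapsto\lb u'(\tau),h(t-\tau)\rb+\lb u(\tau),h'(t-\tau)\rb$ has derivative zero, and comparing $\tau=t$ with $\tau=0$ gives \eqref{eq:dual}.

\subsubsection{Uniqueness for $p=\infty$}

We reduce to $p=2$ by means of a weight. Let $u\in\mathcal{E}^{s}$ solve \eqref{eq:wave} with $u_{0}=u_{1}=0$ and $F=0$. By the uniform boundedness principle, $u$ is locally bounded in $X^{s}_{\infty}$. Hence $f(t):=\int_{0}^{t}(t-\tau)u(\tau)\ud\tau$ lies in $C^{1}(\R;X^{s}_{\infty})$ in the norm sense, has zero data, and satisfies $\partial_{t}^{2}f=u=-Lf$. In particular, $f\in C^{2}(\R;X^{s-2}_{\infty})$ in the norm sense.

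For each $\rho\in\R$, multiplication by $\lb x\rb^{-n}$ maps $\HT^{\rho,\infty}$ to $\HT^{\rho,2}$. This is because $\lb x\rb^{-n}\bmo\subseteq L^{2}$ and the pseudodifferential operator $\lb D\rb^{\rho}\lb x\rb^{-n}\lb D\rb^{-\rho}\lb x\rb^{n}$ has order zero. Take $\rho:=s-s(\infty)$, so that $(2,\rho)$ is admissible. By \eqref{eq:Sobolev},
\[
\lb x\rb^{-n}f\in C^{1}(\R;X^{\rho}_{2})\cap C^{2}(\R;X^{\rho-2}_{2}).
\]
Now $L':=\lb x\rb^{-n}L\lb x\rb^{n}$ satisfies (H), since it arises from $L$ by adding to each $D_{j}$, $j\geq1$, a smooth function that is bounded with all its derivatives. The identity $L'\lb x\rb^{-n}=\lb x\rb^{-n}L$ extends from $\Sw$ to $X^{s}_{\infty}$ by weak-star continuity. So $(D_{t}^{2}-L')\lb x\rb^{-n}f=0$, and Proposition \ref{prop:apriori} yields $f=0$. Thus $u=0$, and the proof is complete.\qed

\subsection{Endpoints of the Sobolev interval}\label{subsec:endpoints}

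The following supplement, which is also contained in \cite{LRS}, applies in particular to $C^{r-1,1}$ coefficients for integer $r$.

\begin{proposition}
If in addition all $a_{ij}\in\HT^{r,\infty}(\Rn)$, then Theorem \ref{thm:main} also holds for $s=r-s(p)$ and $s=-r+s(p)+1$, whenever $2s(p)+1<r$.
\end{proposition}

\begin{proof}
The strict inequalities for $s$ were used only to prove \eqref{eq:Pi}. Moreover, the extra hypothesis is stable under adjoints, mollification and the passage from $L$ to $L'$. So it suffices to prove \eqref{eq:Pi} at the endpoints, for $p<\infty$ and $\|a\|_{\HT^{r,\infty}}=1$.

We use the classical fact that $\HT^{r,\infty}$ acts boundedly on $\HT^{r,p_{1}}$ by multiplication, for $1\leq p_{1}\leq\infty$ \cite[Theorem 2.2]{Marschall}. It implies that
\begin{equation}\label{eq:scaled}
\|(a-S_{k-4}a)P_{k}h\|_{\HT^{r,p_{1}}}\lesssim\|P_{k}h\|_{p_{1}}.
\end{equation}
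Indeed, after composition with $x\mapsto2^{-k}x$, the first factor has norm $O(2^{-kr})$ in $\HT^{r,\infty}$, and the second has spectrum in a fixed ball and $L^{p_{1}}$ norm $2^{kn/p_{1}}\|P_{k}h\|_{p_{1}}$. Undoing the dilation costs $O(2^{k(r-n/p_{1})})$.

If $s=r-s(p)$, then $\sigma_{1}=r$ and $\sigma_{0}>0$. Since $\Pi f=\sum_{k}(a-S_{k-4}a)P_{k}f$, summing \eqref{eq:scaled} proves \eqref{eq:Pi}. If $s=-r+s(p)+1$, then $\sigma_{0}=-r$ and $\sigma_{1}<0$. Here we write
\[
\Pi^{*}P_{l}h=(\overline{a}-S_{l-4}\overline{a})P_{l}h+\sum_{|k-l|\leq2}P_{k}\big((S_{l-4}\overline{a}-S_{k-4}\overline{a})P_{l}h\big).
\]
The coefficients in the sum are $O(2^{-lr})$, so \eqref{eq:scaled} gives $\|\Pi^{*}P_{l}h\|_{\HT^{r,p'}}\lesssim\|h\|_{p'}$. By duality $\|P_{l}\Pi f\|_{p}\lesssim\|f\|_{\HT^{-r,p}}$, and summation against $2^{l\sigma_{1}}$ proves \eqref{eq:Pi}.
\end{proof}

\end{document}
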